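\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\mathfrak{w}}
\newcommand{\Test}{C_{0,\sigma}^{\infty}}
\newcommand{\Hs}{\dot H^{1}_{\sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the existence of steady weak solutions\\
to the Navier--Stokes equations in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guillod and Wittwer proved that, if the force is the divergence of a square integrable tensor, the stationary Navier--Stokes equations in the plane have a weak solution which satisfies the energy inequality and has a prescribed mean on a given bounded set. We prove this theorem in about one page. The solenoidal fields with the right mean that satisfy the energy inequality form a compact subset of $L^2_{\loc}$. Each test function defines a closed subset of it, and finitely many of these subsets always intersect, by Brouwer's theorem applied to an explicit rational map. No boundary value problem is solved, and no completion, density theorem or Hardy inequality is used. We also shorten the proof of the accompanying weak-strong uniqueness theorem.
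\end{abstract}

\noindent\textbf{Keywords}\quad Navier--Stokes equations, Steady weak solutions, Whole plane, Galerkin method\\
\textbf{MSC classes}\quad 76D03, 76D05, 35D30, 35A01

\section{Introduction}

The steady flow of a viscous incompressible fluid filling the plane is governed by
\begin{equation}\label{eq:ns}
\Delta u-\nabla p=u\cdot\nabla u+f\,,\qquad \nabla\cdot u=0\qquad\text{in }\R^2,
\end{equation}
where the force is taken of the form $f=\nabla\cdot F$ with $F\in L^2(\R^2)$. The only a priori estimate readily available is a bound on $\nabla u$ in $L^2$. In the invading domains method of \citet{Leray}, this is converted into a local bound on $u$, either through the boundary condition on an obstacle or, in three dimensions, through the Sobolev inequality. In the whole plane there is no such conversion: a compactly supported function can equal one on a given disc and have an arbitrarily small Dirichlet integral. See \citet[Section XII.1]{Galdi} for an account of this difficulty.

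Existence in $\R^2$ was established by \citet{GW}. Their idea is to look for approximate solutions of the form $\mu+v-\bar v$, where $\bar v$ is the mean of $v$ on a fixed bounded set, so that the mean of the approximation is a given vector $\mu$. Their proof has three parts. They first identify the completion of the solenoidal test fields of zero mean, using a logarithmic Hardy inequality, a doubly logarithmic cutoff and a corrector for the divergence. They then solve a boundary value problem in every large disc by the Leray--Schauder theorem. Finally they let the radius tend to infinity, working in the completed space. \citet{HL} followed the same route through invading discs for fluids of variable density and viscosity. For compactly supported forces, possibly of nonzero integral, \citet{GKR} proved that Leray's original scheme converges, by means of new estimates on the circular means of the velocity. Their theorem neither prescribes the mean nor covers a general $F\in L^2$.

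The purpose of this paper is to give a direct proof of the existence theorem of Guillod and Wittwer (Theorem~\ref{thm:existence}). We keep their ansatz, but apply it to a linear combination $v$ of finitely many test functions on the whole plane. The equations for these test functions then take the form $\xi+A(\xi)\xi=b$ with a skew-symmetric matrix $A(\xi)$, and compactness takes us from finitely many test functions to all of them. The tools are classical. Galerkin's method combined with Brouwer's theorem was used for steady flows by \citet{Fujita}, see also \citet[Chapter II]{Temam}. Treating all finite-dimensional subspaces at once is a familiar device in the theory of monotone operators \citep{Browder}. Our contribution is the observation that, with these tools, the ansatz needs neither the discs nor the theory of the completed space. The existence proof is contained in Sections~\ref{sec:spaces} and~\ref{sec:existence}. Section~\ref{sec:uniqueness}, which it does not use, treats uniqueness.

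\paragraph{Notations}
Function spaces are over $\R^2$ unless a domain is indicated. We write $\ip{\cdot}{\cdot}$ for the integral over $\R^2$ of the scalar product of two vector or tensor fields, $\|\cdot\|$ for the norm of $L^2$, and $B_r$ for the disc $\{|x|<r\}$. The space $\dot H^1$ consists of the fields $u\in L^1_{\loc}$ with $\nabla u\in L^2$; such fields belong to $H^1_{\loc}$. The divergence-free elements of $\dot H^1$ and of $C_0^\infty$ form the spaces $\Hs$ and $\Test$. Throughout, $\omega\subset\R^2$ is a bounded measurable set of positive measure, and $\bar u=\fint_\omega u=|\omega|^{-1}\int_\omega u$. Numbered statements of \citet{GW} refer to the arXiv version.

\section{Main results}\label{sec:main}

Weak solutions are understood in the usual sense.

\begin{defn}
Let $F\in L^2$ be a rank-two tensor. A \emph{weak solution} of \eqref{eq:ns} with $f=\nabla\cdot F$ is a field $u\in\Hs$ such that
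\begin{equation}\label{eq:weak}
\ip{\nabla u}{\nabla\varphi}+\ip{u\cdot\nabla u}{\varphi}=\ip{F}{\nabla\varphi}
\end{equation}
for every $\varphi\in\Test$.
\end{defn}

The following is the main theorem of \citet[Theorem 6]{GW}.

\begin{thm}\label{thm:existence}
For every $F\in L^2$, every bounded set $\omega$ of positive measure and every $\mu\in\R^2$, there is a weak solution $u$ of \eqref{eq:ns} with $\bar u=\mu$ and
\begin{equation}\label{eq:energy}
\|\nabla u\|^2\le\ip{F}{\nabla u}\,.
\end{equation}
In particular $\|\nabla u\|\le\|F\|$.
\end{thm}

\begin{rem}
Our proof uses only that $u\mapsto\bar u$ is a bounded linear map from $H^1(B)$ to $\R^2$, for some disc $B$, which leaves constant fields unchanged. By the trace theorem, it therefore also covers the mean along a Lipschitz arc, mentioned in \citet[Remark 8]{GW}.
\end{rem}

\begin{rem}
The proof applies word for word in $\R^n$ for all $n\ge2$, since the only strong convergence it needs is in $L^2_{\loc}$.
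\end{rem}

For completeness we also prove the second result of \citet[Theorem 9]{GW}. They assume the energy inequality for both solutions, but it is needed for only one. Let
\[
\wt(x)=\frac{1}{(1+|x|)\bigl(1+\log(1+|x|)\bigr)}\,.
\]

\begin{thm}\label{thm:uniqueness}
There is $\delta>0$, depending only on $\omega$, with the following property. Let $u$ and $\tilde u$ be weak solutions for the same $F\in L^2$, with equal means on $\omega$. If $u$ satisfies \eqref{eq:energy} and $|\tilde u-u_\infty|\le\delta\wt$ for some $u_\infty\in\R^2$, then $u=\tilde u$.
\end{thm}

We comment on why so little is needed for Theorem~\ref{thm:existence}. The convective term is skew-symmetric on test functions for \emph{any} solenoidal drift, whatever its behavior at infinity. Hence the approximate solution need not lie in the span of the test functions, and it can be shifted by a constant at no cost. The energy inequality is obtained in finite dimension and is a closed condition. We therefore never test the equation with the solution, and never ask which fields are limits of test functions. Besides elementary Hilbert space theory, the proof relies on three textbook facts \citep[Sections 5.7, 5.8 and 8.1]{Evans}:
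\begin{enumerate}
\item \emph{Poincar\'e's inequality.} If $D$ is a disc or an annulus, then $\|z-\fint_Dz\|_{L^2(D)}\le C_D\|\nabla z\|_{L^2(D)}$ for all $z\in H^1(D)$.
\item \emph{Rellich's theorem.} If $B$ is a disc, the embedding $H^1(B)\subset L^2(B)$ is compact.
\item \emph{Brouwer's theorem.} A continuous map of a closed ball of $\R^m$ into itself has a fixed point.
\end{enumerate}

\section{Function spaces}\label{sec:spaces}

We work in the metrizable space $L^2_{\loc}$. For fixed $F$, $\omega$ and $\mu$, the solution will be found in
\[
K=\bigl\{u\in\Hs:\ \bar u=\mu\ \text{ and }\ \|\nabla u\|^2\le\ip{F}{\nabla u}\bigr\}\,.
\]

\begin{lem}\label{lem:compact}
The set $K$ is compact in $L^2_{\loc}$.
\end{lem}

\begin{proof}
Let $B\supset\omega$ be a disc, $u\in\dot H^1$ and $z=u-\fint_Bu$. Since $u-\bar u=z-\bar z$ and $|\bar z|\le|\omega|^{-1/2}\|z\|_{L^2(B)}$, Poincar\'e's inequality gives
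\begin{equation}\label{eq:poincare}
\|u-\bar u\|_{L^2(B)}\le C(B,\omega)\,\|\nabla u\|\,.
\end{equation}
On $K$ we have $\bar u=\mu$ and $\|\nabla u\|\le\|F\|$, so $K$ is bounded in $H^1(B)$ for every disc $B$. By Rellich's theorem and a diagonal extraction, any sequence in $K$ has a subsequence $(u_n)$ converging in $L^2_{\loc}$ to some $u$. The gradients are bounded in $L^2$, so $\nabla u_n\rightharpoonup\nabla u$ weakly in $L^2$. Thus $u\in\Hs$, $\bar u=\mu$, and
\[
\|\nabla u\|^2\le\liminf_{n\to\infty}\|\nabla u_n\|^2\le\lim_{n\to\infty}\ip{F}{\nabla u_n}=\ip{F}{\nabla u}\,.\qedhere
\]
\end{proof}

\section{Proof of existence}\label{sec:existence}

If $a\in\Hs$, $v\in\dot H^1$ and $\varphi\in\Test$, then $v\cdot\varphi$ is a compactly supported $H^1$ function. Hence $\int a\cdot\nabla(v\cdot\varphi)=0$, that is,
\begin{equation}\label{eq:skew}
\ip{a\cdot\nabla v}{\varphi}=-\ip{a\cdot\nabla\varphi}{v}\,.
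\end{equation}
For $\varphi\in\Test$, let $K_\varphi$ be the set of $u\in K$ which satisfy \eqref{eq:weak} for this one test function.

\begin{prop}\label{prop:finite}
For any $\varphi_1,\dots,\varphi_m\in\Test$, the set $K_{\varphi_1}\cap\dots\cap K_{\varphi_m}$ is not empty.
\end{prop}

\begin{proof}
Since \eqref{eq:weak} is linear in $\varphi$, we may assume by the Gram--Schmidt process that $\ip{\nabla\varphi_i}{\nabla\varphi_j}=\delta_{ij}$. For $\xi\in\R^m$, put
\[
u_\xi=\mu+\sum_{j=1}^m\xi_j\,(\varphi_j-\bar\varphi_j)\,.
\]
This field is solenoidal, its mean on $\omega$ is $\mu$, and $\nabla u_\xi=\sum_j\xi_j\nabla\varphi_j$. It satisfies \eqref{eq:weak} for $\varphi_1,\dots,\varphi_m$ exactly when
\begin{equation}\label{eq:system}
\xi+A(\xi)\xi=b\,,\qquad\text{where}\quad A_{ij}(\xi)=\ip{u_\xi\cdot\nabla\varphi_j}{\varphi_i}\,,\quad b_i=\ip{F}{\nabla\varphi_i}\,.
\end{equation}
The matrix $A(\xi)$ is affine in $\xi$, and it is skew-symmetric by \eqref{eq:skew}. Therefore $|(I+A(\xi))\eta|\ge|\eta|$ for all $\eta\in\R^m$, and
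\[
\xi\longmapsto\bigl(I+A(\xi)\bigr)^{-1}b
\]
is a continuous map of the ball $\{|\xi|\le|b|\}$ into itself. By Brouwer's theorem it has a fixed point $\xi$, which solves \eqref{eq:system}. The scalar product of \eqref{eq:system} with $\xi$ gives $|\xi|^2=b\cdot\xi$. This says that $\|\nabla u_\xi\|^2=\ip{F}{\nabla u_\xi}$, so $u_\xi\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For $u\in K$, integration by parts and \eqref{eq:skew} turn \eqref{eq:weak} into
\[
\ip{u}{\Delta\varphi}+\ip{u\cdot\nabla\varphi}{u}+\ip{F}{\nabla\varphi}=0\,.
\]
The left-hand side is a continuous function of $u\in L^2_{\loc}$, because the derivatives of $\varphi$ are bounded and compactly supported. So each $K_\varphi$ is a closed subset of $K$, which is compact by Lemma~\ref{lem:compact}. By Proposition~\ref{prop:finite} these subsets have the finite intersection property, hence some $u$ belongs to all of them. This $u$ is a weak solution, and it satisfies $\bar u=\mu$ and \eqref{eq:energy} because it lies in $K$.
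\end{proof}

\section{Proof of uniqueness}\label{sec:uniqueness}

We use the classical comparison of energies \citep[Theorem X.3.2]{Galdi}, as do \citet{GW}. The difference is in the approximation step. They need one doubly and one triply logarithmic cutoff, and the second is applied to the stream function. We show that an ordinary cutoff of the stream function serves both purposes, once a constant has been subtracted from the field.

Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$. The weight $\wt$ is radially decreasing, bounded by one and square integrable, and
\begin{equation}\label{eq:doubling}
\wt(y)\le4\,\wt(x)\qquad\text{whenever}\quad 1+|x|\le2(1+|y|)\,.
\end{equation}
The first lemma is the logarithmic Hardy inequality \citep[Lemma 11]{GW}, whose standard proof we recall.

\begin{lem}\label{lem:hardy}
There is a constant $C_\omega$ such that $\|\wt\,(z-\bar z)\|\le C_\omega\|\nabla z\|$ for all $z\in\dot H^1$. In particular $\wt z\in L^2$.
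\end{lem}

\begin{proof}
We may assume $\bar z=0$. Let $h=(1-\chi)z$. By \eqref{eq:poincare}, both $\|\wt\chi z\|$ and $\|\nabla h\|$ are at most $C\|\nabla z\|$. Hardy's inequality on the half-line \citep[Theorem 327]{HLP} states that $\int_0^\infty t^{-2}|g|^2\le4\int_0^\infty|g'|^2$ for locally absolutely continuous $g$ with $g(0)=0$. We apply it to $g(t)=h(e^t\theta)$ for almost every $\theta\in S^1$ and integrate in $\theta$. As $h$ vanishes on $B_1$, this yields
\[
\|\wt h\|^2\le\int_{|x|>1}\frac{|h|^2}{|x|^2\log^2|x|}\le4\|\nabla h\|^2\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:approx}
For every $z\in\Hs$ there are $z_n\in\Test$ with $\nabla z_n\to\nabla z$ in $L^2$. If $|z|\le M\wt$, they can be chosen so that also $|z_n|\le CM\wt$ and $z_n\to z$ almost everywhere.
\end{lem}

\begin{proof}
Here $C$ denotes constants independent of $n$ and $z$. Let $D_n=\{n<|x|<2n\}$ and $c_n=\fint_{D_n}z$. Write $z-c_n=\nabla^\perp\psi_n$, where the stream function $\psi_n\in H^2_{\loc}$ is normalized by $\fint_{D_n}\psi_n=0$. Two applications of Poincar\'e's inequality, scaled from $D_1$ to $D_n$, give
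\[
n^{-2}\|\psi_n\|_{L^2(D_n)}+n^{-1}\|\nabla\psi_n\|_{L^2(D_n)}\le C\|\nabla z\|_{L^2(D_n)}\,.
\]
The solenoidal field $y_n=\nabla^\perp\bigl(\chi(x/n)\psi_n\bigr)$ equals $z-c_n$ in $B_n$ and vanishes outside $B_{2n}$. The product rule and the last estimate show that
\[
\|\nabla y_n-\nabla z\|\le C\|\nabla z\|_{L^2(\R^2\setminus B_n)}\to0\,.
\]

Suppose now that $|z|\le M\wt$, and let $w_n$ be the value of $\wt$ on $\partial B_n$. Then $|c_n|\le Mw_n\to0$, so $y_n\to z$ almost everywhere. On $D_n$ we have $|\nabla\psi_n|\le2Mw_n$. Since $\psi_n$ has zero mean on $D_n$, and any two points of $D_n$ are joined in $D_n$ by a path of length at most $Cn$, we also have $|\psi_n|\le CMnw_n$ there. Hence $|y_n|\le|z|+CMw_n$ on $B_{2n}$, and \eqref{eq:doubling} gives $|y_n|\le CM\wt$.

In either case, let $z_n$ be a mollification of $y_n$ at a scale below one, so fine that $\|z_n-y_n\|_{H^1}\le2^{-n}$. This preserves both convergences, and by \eqref{eq:doubling} it preserves the pointwise bound up to a factor four.
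\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Let $v=\tilde u-u_\infty$ and $d=u-\tilde u$, and let $v_n$ and $d_n$ be their approximations from Lemma~\ref{lem:approx}. Since $|v|\le\delta\wt$, Lemma~\ref{lem:hardy} shows that $u\otimes v$ and $\tilde u\otimes v$ belong to $L^2$. By the same lemma and dominated convergence, $u\otimes v_n\to u\otimes v$ in $L^2$.

Testing the equation for $\tilde u$ with $d_n$ and using \eqref{eq:skew}, we find $\ip{\nabla\tilde u-F}{\nabla d_n}=\ip{\tilde u\cdot\nabla d_n}{v}$. In the limit,
\begin{equation}\label{eq:first}
\ip{\nabla\tilde u-F}{\nabla d}=\ip{\tilde u\cdot\nabla d}{v}\,.
\end{equation}
Next, letting $n\to\infty$ in $\ip{u\cdot\nabla v}{v_n}=-\ip{u\cdot\nabla v_n}{v}$ gives $\ip{u\cdot\nabla v}{v}=0$. As $\nabla u=\nabla d+\nabla v$, testing the equation for $u$ with $v_n$ therefore gives in the limit
\[
\ip{\nabla u-F}{\nabla v}=-\ip{u\cdot\nabla d}{v}\,.
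\]
We subtract this from the energy inequality, written as $\ip{\nabla u-F}{\nabla u}\le0$, and obtain
\begin{equation}\label{eq:second}
\ip{\nabla u-F}{\nabla d}\le\ip{u\cdot\nabla d}{v}\,.
\end{equation}
Finally we subtract \eqref{eq:first} from \eqref{eq:second}. Since $\bar d=0$, Lemma~\ref{lem:hardy} yields
\[
\|\nabla d\|^2\le\ip{d\cdot\nabla d}{v}\le\delta\,\|\wt d\|\,\|\nabla d\|\le\delta C_\omega\|\nabla d\|^2\,.
\]
If $\delta<1/C_\omega$, then $d$ is constant, and it vanishes because $\bar d=0$.
\end{proof}

\end{document}
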